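\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\go}{\mathring{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill{\bf QED}\medskip}

\begin{document}

\title{Splitting and a sharp time-delay theorem for asymptotically $AdS_2\times S^2$ space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a two-ended asymptotically $AdS_2\times S^2$ space-time obeying the Null Energy Condition is globally the product of a Lorentzian surface and the round sphere. No differentiability of null foliations and no rate of fall-off are assumed, and the sphere may be replaced by any closed manifold of dimension at least two. Under the Dominant Energy Condition and an optimal fall-off rate at one end, we show that light needs boundary time at least $2\pi$ to cross the space-time and return, with equality at all times only for $AdS_2\times S^2$. We also prove Maldacena's rigidity conjecture for gravity coupled to gauge and scalar fields. Examples mark the limits of these results.
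\end{abstract}

\section{Introduction}

Maldacena conjectured that the only asymptotically $AdS_2\times S^2$ space-time obeying the Null Energy Condition (NEC), or even its averaged version (ANEC), is $AdS_2\times S^2$ itself; see \cite{GG}. Galloway and Graf \cite{GG} showed that under the NEC there are two transverse continuous foliations by totally geodesic null hypersurfaces, and they left open whether the metric splits. Tod \cite{T1} proved that it does, in four dimensions, \emph{if} the foliations are $C^4$. His argument uses the fall-off of the curvature. He also found product metrics which refute the conjecture \cite{T1,T2}, verified it for some field equations including Einstein--Maxwell, and suggested that other reasonable field equations would restore it. Galloway, Graf and Ling \cite{GGL} later obtained the foliations in all dimensions from a different, conformal, definition of the asymptotics. Their foliations are again only continuous, and they do not obtain a splitting.

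We go beyond these results in three ways.
\begin{itemize}
\item Theorem \ref{split} gives the global splitting with no assumption on the foliations. It holds for any closed cross-section of dimension $d\geq2$, and it needs only $C^1$ convergence to the model, at no particular rate.
\item Theorem \ref{fields} proves the conjecture for gravity coupled to Yang--Mills fields and charged scalars, with any potential and any positive couplings.
\item Theorem \ref{echo} is a sharp form of the conjecture without field equations. Under the Dominant Energy Condition (DEC) and sufficient fall-off, the echo time between the two boundaries is at least $2\pi$, and equality characterises the model.
\end{itemize}
In section 4 we show that the fall-off rate in Theorem \ref{echo} is optimal, that $AdS_2\times S^2$ has compactly supported deformations obeying the DEC, and that under the ANEC alone even the double foliation can fail to exist.

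Our starting point, as in \cite{GG}, is Galloway's null splitting theorem \cite{G}. Equation (\ref{div}) below is familiar from the theory of extremal horizons \cite{DL,C}, which Kami\'nski and Szereszewski \cite{KS} have related to pairs of null foliations. Those papers concern extremal horizons and their near-horizon geometries, whereas we assume no symmetry. Time-delay and travel-time rigidity theorems for the usual anti-de Sitter asymptotics are in \cite{GW,PW}. They rest on the NEC, which here does not control the echo time.

Metrics are smooth with signature $(-+\cdots+)$, and $AdS_2$ means the universal cover, with curvature $-1$. The DEC is imposed on the Einstein tensor.

\section{The null foliations}
\subsection{Asymptotic conditions}

Let $(\Sigma_k,h_k)$, $k=1,2$, be closed connected Riemannian manifolds of dimension $d\ge2$. We consider a connected space-time $(M,g)$ containing two disjoint closed ends
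\[M_k\cong\R\times(0,X_0]\times\Sigma_k,\qquad X_0<\pi/2,\]
with coordinates $(t,X,y)$ and model metrics
\[\go=\frac{-dt^2+dX^2}{\sin^2X}+h_k.\]
Infinity, $\scri_k$, is at $X=0$. Put
\[x=-\log\tan(X/2),\qquad e_0=\sin X\,\partial_t,\qquad e_1=\partial_x,\qquad \hat h=dX^2+\sin^2X\,h_k.\]
Unless otherwise stated, norms and lengths in the ends refer to the Riemannian metric obtained from $\go$ by changing the sign of $dt^2$. Let
\[\delta_k(\epsilon)=\sup_{M_k\cap\{X\le\epsilon\}}\big(|g-\go|+|\mathring\nabla g|\big),\]
and let $A$ be the complement of the interiors of the ends. We assume throughout:
\begin{enumerate}
\item[(i)] $M$ is strongly causal.
\item[(ii)] For $p\in A$, each of $I^\pm(p)$ meets both ends, and $A\setminus(I^+(p)\cup I^-(p))$ is compact.
\item[(iii)] There is $C>1$ such that, in the ends, vectors with $dt(Y)>C|Y|_{\hat h}$ are future timelike, and future causal vectors have $|Y|_{\hat h}\le C\,dt(Y)$.
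\item[(iv)] $\delta_k(\epsilon)\to0$ as $\epsilon\to0$.
\end{enumerate}
Every space-time satisfying Definition 2.4 of \cite{GG} qualifies. Condition (ii) is part of that definition, (iii) is the cone comparison proved there, and (iv) replaces the rates imposed there on two derivatives. Condition (i) replaces causal simplicity.\footnote{This weakening is needed to include the model. $AdS_2\times S^2$ is conformal to the Einstein cylinder with two world-lines removed, and a light ray from $p$ interrupted by one of them shows that $J^+(p)$ is not closed.}

The radial null directions $\partial_t\pm\partial_X$ are $\go$-parallel. Along paths of bounded length in $\{X\le\epsilon\}$, the parallel transports of $g$ and $\go$ differ by $O(\delta_k(\epsilon))$. Also, by (iii) applied to paths passing near $X=0$,
\begin{equation}\label{chron}
p,q\in M_k,\quad t(q)-t(p)>C\,(X(p)+X(q))\quad\Longrightarrow\quad q\in I^+(p).
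\end{equation}
Hence an achronal boundary which meets $M_k$ does so in a graph over all of $(0,X_0]\times\Sigma_k$. On this graph $t$ is $C$-Lipschitz for $\hat h$, and so has a single limit as $X\to0$.

A causal curve \emph{starts at} $(k,\tau)$ if its past end lies in $M_k$ with $X\to0$ and $t\to\tau$. We define \emph{ends at} dually. Let $F_k(\tau)$ be the union of the timelike curves starting at some $(k,\tau')$ with $\tau'>\tau$. Let $P_k(\tau)$ be the union of those ending at some $(k,\tau')$ with $\tau'<\tau$. These are open future and past sets. By (iii), (\ref{chron}) and the absence of closed timelike curves,
\begin{equation}\label{sandwich}
\{t>\tau+CX\}\subset F_k(\tau)\cap M_k\subset\{t\ge\tau-CX\}.
\end{equation}

\subsection{Light rays near infinity}

The next proposition adapts arguments of \cite{GG} to the weaker fall-off.

\begin{proposition}\label{rays}
The following statements and their time-duals hold.
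\begin{enumerate}
\item[(a)] If a causal curve $\gamma$ starts at $(k,\tau)$, then $I^+(\gamma)=F_k(\tau)$.
\item[(b)] A future-inextendible achronal null geodesic ends at some $(k,\tau)$.
\item[(c)] A null geodesic ending on $\scri_k$ is future complete. On a final segment contained in $\{X\le\epsilon\}$, its direction differs from that of $\partial_t-\partial_X$ by $o(1)$ as $\epsilon\to0$, uniformly over all such geodesics.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The inclusion $F_k(\tau)\subset I^+(\gamma)$ follows from (\ref{chron}). For the converse it suffices to show that an initial segment of $\gamma$ lies in $\overline{F_k(\tau)}$. Take $\tau=0$ and parametrise $\gamma$ by $t$, so that $X\le Ct$. If $t>CX$ at points arbitrarily near the start, we are done by (\ref{sandwich}). So assume $X\ge t/C$.

In a $t$-independent frame orthonormal for $-dt^2+\hat h$, the components of $\bar g=\sin^2X\,g$ are Minkowskian up to $o(1)$, their $t$-derivatives are $o(1/X)$, and $\gamma'$ is bounded. For $\lambda>0$, let $\gamma_\lambda(t)$ be $\gamma(t)$ translated in time by $\lambda\sqrt t$. Then
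\[\bar g(\gamma_\lambda',\gamma_\lambda')\le o(1)\frac{\lambda\sqrt t}{X}-\frac{\lambda}{2\sqrt t}<0\]
on an interval $(0,t_1]$ independent of $\lambda$. The early points of $\gamma_\lambda$ lie in $F_k(0)$, since $\lambda\sqrt t>CX$ there. So all of $\gamma_\lambda((0,t_1])$ does, and we let $\lambda\to0$.

(b) If the geodesic meets $A$ at $p$, its intersection with $A$ lies in the compact set of (ii). By (i) it eventually stays in one end. There $t$ increases, and is bounded by achronality and (\ref{chron}). The $\hat h$-length is therefore finite, and inextendibility forces $X\to0$.

(c) Write the affine tangent as $E(e_0+\xi e_1+Y)$ with $Y\in T\Sigma_k$, so that $\xi^2+|Y|^2=1+o(1)$. We have $\mathring\nabla_{e_0}e_0=\cos X\,e_1$ and $\mathring\nabla_{e_0}e_1=\cos X\,e_0$. With $s$ affine and $d\sigma=E\,ds$, the geodesic equation gives
\begin{equation}\label{geo}
\frac{dx}{d\sigma}=\xi,\qquad \frac{d\xi}{d\sigma}=\xi^2-1+o(1),\qquad \frac{d\log E}{d\sigma}=-\xi+o(1).
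\end{equation}
As $x\to\infty$, also $\sigma\to\infty$. Fix $0<a<1/2$ and take $\epsilon$ so small that the errors are below $a/2$. If $\xi\le1-a$ somewhere on the final segment, then $\xi$ becomes negative and stays negative, contradicting $x\to\infty$. So $\xi>1-a$. Then $E$ decreases, and $s=\int d\sigma/E$ diverges.
\end{proof}

\subsection{Existence of the foliations}

A null line is an inextendible achronal null geodesic. We use the following result \cite[Theorem 4.1 and Remark 4.2]{G}. \emph{Suppose that the NEC holds, that $\eta$ is a null line, that the generators of $\partial I^+(\eta)$ are past complete and that those of $\partial I^-(\eta)$ are future complete. Then the components of these two boundaries containing $\eta$ coincide, and form a smooth totally geodesic null hypersurface.}

\begin{proposition}\label{fol}
Assume the NEC. The sets $N_\tau=\partial F_1(\tau)$ are smooth connected totally geodesic null hypersurfaces, and they are the level sets $u=\tau$ of a continuous function $u:M\to\R$. There is an increasing bijection $\varphi_1$ of $\R$ such that every generator of $N_\tau$ is complete, starts at $(1,\tau)$ and ends at $(2,\varphi_1(\tau))$. Each generator crosses each cut $X=\mathrm{const}$ near $\scri_k$ exactly once. As $X\to0$, the directions of the generators tend uniformly to $\partial_t+\partial_X$ in $M_1$ and to $\partial_t-\partial_X$ in $M_2$.
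\end{proposition}

\begin{proof}
\emph{Step 1: the hypersurface through a null line.} Let $\eta$ be a null line, starting at $(k,\tau)$ and ending at $(k',\tau')$. Every point of $\partial I^+(\eta)$ lies on a past-inextendible generator, which is past complete by Proposition \ref{rays}, and dually for $\partial I^-(\eta)$. So we obtain a totally geodesic null hypersurface $N\supset\eta$. It contains the connected graph $\partial I^+(\eta)\cap M_k$.

The null direction of $N$ is parallel along $N$. Any two points of a cut $X=\mathrm{const}$ of the graph are joined in the cut by a path of uniformly bounded length, and $\eta$ crosses the distant cuts in nearly the direction $\partial_t+\partial_X$. Hence $X$ increases along all generators in some region $N\cap M_k\cap\{X<X_1\}$. These generators therefore come directly from $\scri_k$, and Proposition \ref{rays}(c) applies to them. That estimate and compactness of the cuts allow $X_1$ to be increased until it reaches a constant $X_*$ independent of $\eta$.

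In particular no generator ends on $\scri_k$, so $k'\ne k$. Dually, $X$ decreases along the generators in $M_{k'}\cap\{X<X_*\}$, and none starts on $\scri_{k'}$. Thus all generators run from $(k,\tau)$ to $(k',\tau')$ and cross each cut with $X<X_*$ once. Every generator of $\partial I^\pm(\eta)$ reaches an end, where that boundary is a connected graph meeting $\eta$. So both boundaries are connected, and
\[N=\partial F_k(\tau)=\partial P_{k'}(\tau').\]

\emph{Step 2: every $\tau$ occurs.} By (ii), $F=F_1(\tau)$ contains some but not all points of $M_2$. So $\partial F\cap M_2$ is a graph, with limit $\tau'$ say, and $F\cap P_2(\tau')=\emptyset$. Take timelike curves in $F$ from $\scri_1$ to points of $M_2$ with $X\to0$ and $t\to\tau'$. Their last points on $\partial M_2$ lie above the graph and have $t$ bounded above, so they accumulate.

We obtain an inextendible causal limit curve $\eta\subset\overline F$ whose future half lies in $M_2\cap\{t\le\tau'\}$. It therefore ends at $(2,\tau')$. By Proposition \ref{rays}(a) it lies in $\overline{P_2(\tau')}$, and so misses $F$. Thus $\eta\subset\partial F$ is a null line. By Step 1 and (\ref{sandwich}) it starts at $(1,\tau)$.

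Set $\varphi_1(\tau)=\tau'$. This map is monotone, is injective by Step 1, and is onto by the dual construction.

\emph{Step 3: there are no gaps.} Put $u(q)=\sup\{\tau:q\in F_1(\tau)\}$, which is finite because $I^\pm(q)$ meet $M_1$. Then $F_1(\tau)=\{u>\tau\}$, and $u=\tau$ on $N_\tau$. Suppose that $u(q)=\tau$ but $q\notin N_\tau$. A compact timelike segment ending at $q$ can be chosen to meet every $N_{\tau-1/i}$. The generators through the intersection points subconverge to a null line through a point of $J^-(q)$, which is outside $\overline{F_1(\tau)}$.

This line cannot start on $\scri_2$, because $X_*$ is uniform. By (\ref{sandwich}) it starts at $(1,\tau)$, so it lies in $N_\tau$, a contradiction. Hence $N_\tau=\{u=\tau\}$, the set $\{u\ge\tau\}$ is closed, and $u$ is continuous.
\end{proof}

Exchanging the ends gives $\hat N_\sigma=\partial F_2(\sigma)=\{v=\sigma\}$ and a bijection $\varphi_2$. The two families are transverse, since their generators start at different ends.

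Suppose that one generator of $N_\tau$ crosses $\hat N_\sigma$. It then meets both the future set $\{v>\sigma\}$ and the past set $\{v<\sigma\}$. All generators of $N_\tau$ have the same past and future by Proposition \ref{rays}(a), so all of them cross $\hat N_\sigma$, and each does so once. Thus a nonempty $N_\tau\cap\hat N_\sigma$ is a compact, connected, totally geodesic cross-section of both hypersurfaces. We call it a \emph{basic section}, after the basic spheres of \cite{T1}.

\subsection{Connection and smoothness}

Let $\ell$ be an affinely parametrised generator field on a leaf $N$. For $Y$ tangent to $N$ we have
\[\nabla_Y\ell=\omega(Y)\ell,\qquad\omega(\ell)=0,\qquad \Ric(\ell,Y)=d\omega(\ell,Y).\]
The last identity follows by tracing $R(Y,Z)\ell=d\omega(Y,Z)\ell$. In particular $\Ric(\ell,\ell)=0$. Under the NEC this is a minimum over the null cone, so $\Ric(\ell,Y)=0$ for all $Y\perp\ell$. Consequently $\omega$, like the degenerate metric of $N$, is pulled back from the space of generators.

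We can now prove the differentiability which \cite{T1} assumes. The use of the inverse function theorem is modelled on its use for marginally trapped surfaces in \cite{G2}.

\begin{proposition}\label{smooth}
Under the NEC both foliations are smooth.
\end{proposition}

\begin{proof}
Write a leaf as $N=\R\times S$, with $\ell=\partial_s$ and induced metric $h$ on $S$. For fields $Y,Z$ lifted from $S$ we have $\nabla_YZ=\nabla^h_YZ+B(Y,Z)\ell$ for some smooth $B$. The second fundamental form of a graph $s=z(y)$ is
\[\big(\mathrm{Hess}_h z+\omega\otimes dz+dz\otimes\omega+B\big)\,\ell.\]
So the basic sections $N\cap\hat N_\sigma$ are graphs of solutions $z_\sigma$ of
\[\mathcal E(z):=\Delta_hz+2\langle\omega,dz\rangle+(\mathrm{tr}_hB)(z,y)=0.\]
These graphs are strictly ordered and fill $N$. Hence $z_\sigma$ is continuous in $\sigma$, first uniformly and then, by elliptic estimates, in every $C^{m,\alpha}$.

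Fix $\sigma$ and let $\mathcal L$ be the linearisation of $\mathcal E$ at $z_\sigma$. For $\sigma'\downarrow\sigma$, the positive functions $z_{\sigma'}-z_\sigma$ solve linear equations whose coefficients converge to those of $\mathcal L$. Divided by their maxima, they subconverge to a nonzero $\psi\ge0$ with $\mathcal L\psi=0$. The strong maximum principle gives $\psi>0$. Applied to the quotient of another solution by $\psi$, it gives $\ker\mathcal L=\R\psi$.

Let $\Pi$ be a projection onto the range of the Fredholm operator $\mathcal L$, and fix $y_0\in S$. The map $z\mapsto(\Pi\mathcal E(z),z(y_0))$ has invertible derivative at $z_\sigma$ in each $C^{m,\alpha}$, $m\ge2$. The neighbouring $z_{\sigma'}$ are the preimages of $(0,\lambda)$, where $\lambda=z_{\sigma'}(y_0)$. So they depend smoothly on $\lambda$, with derivative $\psi/\psi(y_0)>0$ at $\sigma'=\sigma$.

The leaves $\hat N_{\sigma'}$ are generated by the null geodesics normal to these graphs and transverse to $N$. Thus $\lambda$, $y$ and an affine parameter are smooth coordinates near the basic section, and the leaves are the level sets of $\lambda$. Since $N$ and $\sigma$ were arbitrary, the second foliation is smooth. By symmetry so is the first.
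\end{proof}

The two leaf spaces are therefore smooth lines. We choose smooth submersions $U,V:M\to\R$ which are increasing functions of $u,v$ respectively.

\section{Restrictions from the curvature}
\subsection{The NEC implies decomposability}

\begin{theorem}\label{split}
If $(M,g)$ satisfies (i)--(iv) and the NEC, then $(\Sigma_1,h_1)$ and $(\Sigma_2,h_2)$ are isometric to one manifold $(\Sigma,h)$, and
\[(M,g)\cong(Q\times\Sigma,\;g_Q+h).\]
Here $Q$ is a simply connected, null complete Lorentzian surface, whose Gauss curvature $K$ satisfies $Kh\le\Ric_h$.
\end{theorem}

\begin{proof}
Put $\ell=-\nabla U$, $n=-\nabla V$ and $g(\ell,n)=-1/\Gamma$. Both fields are null and geodesic, and $\Gamma>0$. Let $\omega,\hat\omega$ be their connection forms, restricted to the basic sections. Since $\ell$ and $n$ are gradients, for $Y$ tangent to a section we have
\begin{equation}\label{conn}
g(\nabla_n\ell,Y)=-\frac{\omega(Y)}\Gamma,\qquad g(\nabla_\ell n,Y)=-\frac{\hat\omega(Y)}\Gamma,\qquad\omega+\hat\omega=-d\log\Gamma.
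\end{equation}
The fields $\Gamma\ell$ and $\Gamma n$ project to $\partial_V$ and $\partial_U$. Their flows carry sections to sections, and do so isometrically because the leaves are totally geodesic. So $[\Gamma\ell,\Gamma n]$ is a Killing field on each section. By (\ref{conn}) its dual one-form is $\Gamma(\omega-\hat\omega)=d\Gamma+2\Gamma\omega$, whence
\begin{equation}\label{div}
\mathrm{div}_h(d\Gamma+2\Gamma\omega)=0.
\end{equation}
By the maximum principle, two positive solutions of (\ref{div}) have constant ratio. Identify the sections of one leaf $N$ along its generators. They all have the same $h$ and $\omega$. They therefore have the same $d\log\Gamma$, and so the same $\hat\omega$.

Along a generator of $N$ put $m=\Gamma n$, so that $g(\ell,m)=-1$. Then $\nabla_\ell m=Z:=-\hat\omega^\sharp$. We have just shown that $[\Gamma\ell,Z]=0$. Hence $|Z|$ is constant and $\nabla_\ell Z$ is a multiple of $\ell$, and $g(Z,m)=0$ gives $\nabla_\ell Z=|Z|^2\ell$. Identifying tangent spaces by parallel transport, we obtain
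\begin{equation}\label{turn}
g\big(m(s_0+s),m(s_0)\big)=-\tfrac12s^2|Z|^2.
\end{equation}
This relation, with the same $Z$, survives a constant rescaling of $\ell$ if $m$ and $s$ are rescaled inversely.

Apply it to the segment $R\le x\le R+1$ in $M_2$, scaled so that $E=1$ initially, and let $R\to\infty$. By (\ref{geo}) the affine length tends to $e-1$. At both endpoints $m$ stays bounded, and by Proposition \ref{fol} it approaches the $\go$-parallel null direction $\partial_t+\partial_X$. So the left side of (\ref{turn}) tends to zero, and $Z=0$. Thus $\hat\omega=0$ everywhere, and symmetrically $\omega=0$.

It follows that $\Gamma=\Gamma(U,V)$ and that $\Gamma\ell$ and $\Gamma n$ commute. Near each section their flows put the metric in the form $-2\Gamma\,dU\,dV+h$. The image $Q$ of $(U,V)$ is an open subset of the plane, fibred over an interval by intervals, so it is simply connected. The local product structures therefore combine into a global one. The null geodesics of $Q$ are the projected generators, which are complete.

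A cut $X=\mathrm{const}$ of $N$ near $\scri_k$ is isometric to a basic section and is a graph over $\Sigma_k$. Its tangent spaces $\ell^\perp\cap\ker dX$ tend uniformly to $T\Sigma_k$. The projections to $\Sigma_k$ thus have bi-Lipschitz constants tending to $1$, and subconverge to an isometry.

Finally $\Ric=Kg_Q+\Ric_h$, so the NEC is equivalent to $Kh\le\Ric_h$.
\end{proof}

\begin{proposition}\label{const}
If $K$ is constant in Theorem \ref{split}, then $Q$ is isometric to $AdS_2$.
\end{proposition}

\begin{proof}
Consider the rectangle $R\le x\le R+1$, $0\le t\le e^{-R}$, $y=y_0$. As $R\to\infty$ its perimeter stays bounded, and its $\go$-area and the area of its projection to $Q$ have the same positive limit. The holonomies of $g$ and $\go$ around it are boosts, by $K$ and $-1$ times the respective areas. Their difference tends to zero, so $K=-1$.

As $Q$ is simply connected, there is a local isometry $Q\to AdS_2$. It maps each null geodesic bijectively onto a null geodesic, by completeness. The induced map between the spaces of null geodesics of one family is a local diffeomorphism of intervals, so the isometry is injective. It is onto because any two points of $AdS_2$ are joined by a broken null geodesic.
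\end{proof}

\subsection{Field equations}

Let $\mathcal F$ be the curvature of a gauge connection $D$. Let the scalar field $\Phi$ take values in a Riemannian manifold on which the gauge group acts isometrically. Let $k_\Phi$ be an equivariant family of positive definite inner products on the Lie algebra, and let $\mathcal V(\Phi)$ be any invariant potential. The Einstein equations are
\begin{equation}\label{ein}
\begin{split}
G_{ab}={}&\langle D_a\Phi,D_b\Phi\rangle+k_\Phi(\mathcal F_{ac},\mathcal F_b{}^c)\\
&-g_{ab}\left(\tfrac12|D\Phi|^2+\tfrac14k_\Phi(\mathcal F_{ce},\mathcal F^{ce})+\mathcal V\right).
\end{split}
\end{equation}
They cover Einstein--Yang--Mills--Higgs and Einstein--Maxwell--dilaton theory with any cosmological constant. Chern--Simons and axion couplings are allowed, as they do not alter (\ref{ein}).

\begin{theorem}\label{fields}
A solution of (\ref{ein}) satisfying (i)--(iv) is isometric to $AdS_2\times\Sigma$. No boundary conditions on the matter fields are needed.
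\end{theorem}

\begin{proof}
The NEC holds, so Theorem \ref{split} applies. With $R_h$ the scalar curvature of $h$,
\begin{equation}\label{G}
G=-\tfrac12R_h\,g_Q+\Ric_h-\left(K+\tfrac12R_h\right)h.
\end{equation}
Use indices $\mu$ on $Q$ and $i,j$ on $\Sigma$. As in the near-horizon setting of \cite{KS}, the equations $G(\ell,\ell)=G(n,n)=0$ are sums of squares. They give $D_\mu\Phi=0$ and $\mathcal F_{\mu i}=0$. Commuting derivatives gives $D_\mu D_i\Phi=0$, and the Bianchi identity gives $D_\mu\mathcal F_{ij}=0$. So $|D\Phi|^2$, $k_\Phi(\mathcal F_{ij},\mathcal F^{ij})$ and $\mathcal V$ are constant along $Q$.

Let $\mathcal F_{01}$ be the remaining component, in an orthonormal frame of $Q$. The energy density is
\[\tfrac12R_h=\tfrac12k_\Phi(\mathcal F_{01},\mathcal F_{01})+\tfrac14k_\Phi(\mathcal F_{ij},\mathcal F^{ij})+\tfrac12|D\Phi|^2+\mathcal V,\]
so the first term on the right is also constant along $Q$. By (\ref{ein}) the same is then true of $h^{ij}G_{ij}$. By (\ref{G}), $K$ is constant, and Proposition \ref{const} applies.
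\end{proof}

\subsection{The Dominant Energy Condition and the echo time}

Suppose now that $\Ric_h=h/(d-1)$. This includes the unit $2$-sphere, and the sphere of the Bertotti--Robinson solution in every dimension. By (\ref{G}) the energy density is $\varrho=d/(2d-2)$, the radial pressure is $-\varrho$, and the other pressures are $1/(d-1)-K-\varrho$. The DEC is therefore equivalent to
\begin{equation}\label{dec}
-1\le K\le\frac1{d-1}.
\end{equation}

A light front leaving $\scri_1$ at time $\tau$ and reflected at $\scri_2$ returns after the \emph{echo time}
\[T(\tau)=\varphi_2(\varphi_1(\tau))-\tau.\]
This involves only the clock on $\scri_1$. The front encloses the wedge
\[\mathcal W_\tau=\{u>\tau,\ v<\varphi_1(\tau)\},\]
which we also regard as a subset of $Q$. In the model, $T=2\pi$ and $\mathcal W_\tau$ is a Poincar\'e patch.

\begin{theorem}\label{echo}
Let $(M,g)$ satisfy (i)--(iv) and the DEC, with $\Ric_{h_1}=h_1/(d-1)$ and $\delta_1(\epsilon)=o(\epsilon^2)$. Then
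\[T(\tau)\ge2\pi\quad\mbox{for every }\tau.\]
Equality holds for a given $\tau$ if and only if $K=-1$ throughout $\mathcal W_\tau$. It holds for all $\tau$ if and only if $M$ is isometric to $AdS_2\times\Sigma$.
\end{theorem}

\begin{proof}
The DEC implies the NEC, so $M=Q\times\Sigma$. We shall express $T-2\pi$ as a limit of integrals of $K+1$ with positive weights. We use a cut-off curve near $\scri_1$, a device familiar from two-dimensional gravity \cite{MSY}. Fix $\tau$, and write $T=T(\tau)$.

\emph{Step 1: the cut-off curve.} The two null directions of $TQ$ are $g$-parallel and tend to the radial directions at $\scri_1$. Transport them inwards along the curves of constant $(t,y)$, on which $e_0$ and $e_1$ are $\go$-parallel. At $X=\epsilon$ they differ from the radial directions by
\[O\left(\int_0^\epsilon\frac{\delta_1(X)}{\sin X}\,dX\right)=o(\epsilon^2).\]
The curve $t\mapsto(t,\epsilon,y_0)$ has unit tangent $e_0+o(\epsilon^2)$ and acceleration $\cos\epsilon\,e_1+o(\epsilon^2)$. Its projection $c$ to $Q$ is therefore timelike, with proper time element $(1+o(\epsilon^2))\,dt/\sin\epsilon$. The geodesic curvature of $c$ towards $\scri_1$ is
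\[\kappa=\cos\epsilon+o(\epsilon^2).\]
All these estimates are uniform in $t$.

\emph{Step 2: adapted coordinates.} By (\ref{sandwich}), $|u-t|\le C\epsilon$ on $c$, so $c$ meets each line $u=\mathrm{const}$ once. Let $w$ be $\sin\epsilon$ times proper time along $c$, with $w=\tau$ where $u=\tau$, and extend $w$ to be constant on those lines. Then $w=u+o(1)$ uniformly on bounded intervals of $u$.

Let $r$ be the parameter along the geodesic field $\nabla w$, with $r=\rho:=\cot\epsilon$ on $c$. It increases towards $\scri_1$. By null completeness $(w,r)\in\R^2$ are global coordinates, and
\begin{equation}\label{EF}
g_Q=-f(w,r)\,dw^2+2\,dw\,dr,\qquad K=-\tfrac12f_{rr},\qquad dA=dw\,dr.
\end{equation}
On $c$ we have $f=1+\rho^2$. As this is constant, $\kappa=f_r/(2\sqrt f)$ there, so $f_r(w,\rho)=2\rho+o(\epsilon)$. For $r\le\rho$, Taylor's formula gives
\[f=1+r^2+o(\epsilon)(\rho-r)-2\int_r^\rho(r'-r)\big(K(w,r')+1\big)\,dr'.\]
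Since $\rho-r\le(1+\rho)(1+r^2)$, the error term is $o(1)(1+r^2)$, uniformly.

\emph{Step 3: the returning ray.} Let $\gamma$ be the null geodesic $v=\varphi_1(\tau)$ of $Q$. At its past end $u\to\tau$, because $N_{\tau'}\cap M_2$ is a graph with limit $\varphi_1(\tau')$ and $\varphi_1$ is strictly increasing. At its future end $u\to\tau+T$, by (\ref{sandwich}). It crosses $c$ at $w=w_1=\tau+T+o(1)$.

Write $\gamma$ as $r=r_\gamma(w)$, so that $r_\gamma'=f/2$. Since $f>0$ on $c$, we have $r_\gamma<\rho$ for $w<w_1$. Inextendibility then forces $r_\gamma\to-\infty$ as $w\downarrow\tau$. Thus $\Theta=2\arctan r_\gamma$ runs from $-\pi$ to $\pi-2\epsilon$ on $(\tau,w_1]$, and
\begin{equation}\label{theta}
\frac{d\Theta}{dw}=1+o(1)-2\int_{r_\gamma}^\rho\frac{r-r_\gamma}{1+r_\gamma^2}\,(K+1)\,dr.
\end{equation}
Let $\mathcal W^\epsilon=\{\tau<w<w_1,\ r_\gamma<r<\rho\}\subset\mathcal W_\tau$. Integrating (\ref{theta}) gives
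\begin{equation}\label{sum}
T-2\pi=2\lim_{\epsilon\to0}\int_{\mathcal W^\epsilon}\frac{r-r_\gamma(w)}{1+r_\gamma(w)^2}\,(K+1)\,dA.
\end{equation}
By (\ref{dec}) we conclude that $T\ge2\pi$, with equality if $K=-1$ on $\mathcal W_\tau$.

\emph{Step 4: equality.} The weight in (\ref{sum}) depends on $\epsilon$, so we must show that it does not degenerate. Suppose that $T=2\pi$ and that $K+1\ge a>0$ on a compact disc $B\subset\mathcal W_\tau$. Since $\Theta'\le1+o(1)$ and $\Theta$ gains $2\pi+o(1)$ over an interval of length $2\pi+o(1)$, we have
\[\Theta=w-\tau-\pi+o(1)\]
uniformly.

Along a line $v=\sigma$, the function $u$ increases to $\varphi_2(\sigma)$. So $u(B)$ is a compact subset of $(\tau,\tau+2\pi)$, and $r_\gamma$ is bounded on $w(B)$ uniformly for small $\epsilon$. The compact set $B\times\Sigma$ misses $M_1\cap\{X\le\epsilon\}$ for small $\epsilon$, so $B\subset\mathcal W^\epsilon$.

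Let $b(w)$ be the $r$-measure of the slice of $B$ at $w$. The Cauchy--Schwarz inequality gives
\[\int_B(r-r_\gamma)\,dA\ge\frac12\int b(w)^2\,dw\ge\frac{\mathrm{Area}(B)^2}{2(w_1-\tau)}.\]
So the limit in (\ref{sum}) is positive, a contradiction.

Finally, a point with $v=\varphi_1(\tau_1)$ has $u>\tau_1$, and it lies in $\mathcal W_\tau$ whenever $\tau_1<\tau<u$. The wedges therefore cover $Q$, and the last assertion follows from Proposition \ref{const}.
\end{proof}

For the metrics considered in \cite{T1}, the null coordinates of $AdS_2$ label the two foliations at both ends, so $T=2\pi$ automatically. In that class the DEC and $o(X^2)$ fall-off at one end already force the metric to be $AdS_2\times S^2$.

\section{Examples}

From here on $\Sigma$ is the unit $2$-sphere.

\subsection{The fall-off rate is optimal}

For $m>1$ consider
\[g=-(r^2+m)\,dt^2+\frac{dr^2}{r^2+m}+h,\]
with $|r|=\cot X$ in the ends. Here $K=-1$ and $\delta_k=O(\epsilon^2)$, but $T=2\pi/\sqrt m<2\pi$.

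Next take a metric of the form used in \cite{T1},
\[g=\frac{e^{2a\sin^2X}}{\sin^2X}(-dt^2+dX^2)+h,\qquad0<X<\pi,\quad0<a\le\tfrac12.\]
Again $\delta_k=O(\epsilon^2)$, and now $T=2\pi$. With $s=\sin^2X$,
\[K=-e^{-2as}(1+2as-4as^2)\in(-1,0],\]
so the DEC holds and the metric is not $AdS_2\times S^2$. Both examples are static and satisfy (i)--(iv). Thus both the inequality and the rigidity in Theorem \ref{echo} fail if $o$ is replaced by $O$.

\subsection{A compactly supported deformation obeying the DEC}

No amount of fall-off can replace the condition $T=2\pi$. To see this, write $AdS_2$ in the form (\ref{EF}) with $f=1+r^2$. Let $a(w)\ge0$ be smooth and positive exactly on $(0,1)$. Given a function $\psi(w)$ with $\psi'>0$, put $q=\psi''/\psi'$. The pull-back of the $AdS_2$ metric by
\begin{equation}\label{map}
(w,r)\mapsto\left(\psi,\ \frac{r+a-q}{\psi'}\right)
\end{equation}
again has the form (\ref{EF}), with
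\[f=1+r^2+2ar+b,\qquad b=a^2-2a'+\psi'^2-1+2q'-q^2.\]
The equation $b=0$ is a third-order differential equation for $\psi$. Take $\psi=w$ outside $(0,1)$, continue it as a solution a short way in from each endpoint, and join the two pieces smoothly with $\psi'>0$. Then $r_0=-b/(2a)$ is smooth with compact support in $(0,1)$.

Choose a smooth convex $\chi$ with $\chi(s)=-s$ for $s\le-1$ and $\chi(s)=0$ for $s\ge1$. Define $g=g_Q+h$ by
\[f=1+r^2-2a(w)\,\chi(r-r_0(w)),\qquad\mbox{so that}\qquad K=-1+a\chi''.\]
For small $a$ we have $-1\le K\le0$ and $K\not\equiv-1$. So the DEC and the Strong Energy Condition hold, and $g$ is not $AdS_2\times S^2$.

The metric is the model one for $w\notin(0,1)$ and for large positive $r$. For large negative $r$ it is the pull-back of the model by (\ref{map}), which is the identity for $w\notin(0,1)$. Hence \emph{the complement of a compact set in this space-time is isometric to the complement of a compact set in $AdS_2\times S^2$}.

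Since $f\le1+r^2$, causal curves of $g$ are causal for the model, which gives (i). Since $f$ is bounded below, every point has points with $w>1$ in its future and points with $w<0$ in its past, which gives (ii).

\subsection{The ANEC does not give the foliations}

The ANEC requires $\int\Ric(\gamma',\gamma')\,ds\ge0$ on every complete null geodesic, the value $+\infty$ being allowed. In \cite{GG} the foliations are also obtained from a condition averaged over half-lines. We show that the ANEC cannot be used instead. Let $\theta$ be the polar angle on $S^2$, and take
\[g=-\big(1+r^2-\lambda\,\alpha(w,r)\,\beta(\theta)\big)dw^2+2\,dw\,dr+h,\qquad\beta=(1+\cos\theta)^2.\]
Here $\alpha\ge0$ is smooth, not identically zero, and supported in a compact causal diamond $\mathcal D\subset AdS_2$, and $\lambda>0$ is small. Conditions (i)--(iv) hold as in the previous example.

A null geodesic meets $\mathcal D\times S^2$ in at most one compact segment, and so is complete. Outside that segment $\Ric(\gamma',\gamma')$ is twice the squared angular speed, which is locally constant. The integral is thus $+\infty$ unless the geodesic is radial both before and after the segment.

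An initially radial geodesic stays on a great circle through the poles, with
\[\ddot\theta=\mu\,\beta'(\theta),\qquad\mu=\tfrac12\lambda\alpha\dot w^2\ge0.\]
Its normalised data on entering $\mathcal D\times S^2$ range over a compact set. So for small $\lambda$ the passage has uniformly bounded affine length and $\mu=O(\lambda)$. On $(0,\pi)$ we have $-4\theta\le\beta'<0$. A geodesic entering with $0<\theta<\pi$ therefore stays in that range during the passage, and leaves with $\dot\theta<0$ unless $\mu\equiv0$.

The only geodesics left to check have constant angular position, with either $\mu\equiv0$ or $\theta\in\{0,\pi\}$. Along them $\Ric(\gamma',\gamma')=-\mu\,\Delta_h\beta$. Since $\Delta_h\beta=-8$ at $\theta=0$ and $\Delta_h\beta=0$ at $\theta=\pi$, the ANEC holds.

Now take a radial geodesic $\gamma$ at $\theta=0$ with $\mu\not\equiv0$, and a point of $\gamma$ outside $\mathcal D\times S^2$. At that point the two radial directions are the only null directions with $\Ric(\ell,\ell)=0$. If there were two transverse foliations by totally geodesic null hypersurfaces, $\gamma$ would therefore generate a leaf. This is impossible, because $\Ric(\gamma',\gamma')>0$ somewhere on $\gamma$.

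\begin{thebibliography}{99}
\bibitem{C} A. Colling, Symmetries of extremal horizons, arXiv:2512.10200.
\bibitem{DL} M. Dunajski and J. Lucietti, Intrinsic rigidity of extremal horizons, arXiv:2306.17512.
\bibitem{G} G. J. Galloway, Maximum principles for null hypersurfaces and null splitting theorems, Ann. Henri Poincar\'e {\bf 1} (2000) 543--567, arXiv:math/9909158.
\bibitem{G2} G. J. Galloway, Rigidity of marginally trapped surfaces and the topology of black holes, Comm. Anal. Geom. {\bf 16} (2008) 217--229.
\bibitem{GG} G. J. Galloway and M. Graf, Rigidity of asymptotically $AdS_2\times S^2$ spacetimes, Adv. Theor. Math. Phys. {\bf 23} (2019) 403--435, arXiv:1803.10529.
\bibitem{GGL} G. J. Galloway, M. Graf and E. Ling, A conformal infinity approach to asymptotically $AdS_2\times S^{n-1}$ spacetimes, arXiv:2003.00093.
\bibitem{GW} S. Gao and R. M. Wald, Theorems on gravitational time delay and related issues, arXiv:gr-qc/0007021.
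\bibitem{KS} W. Kami\'nski and A. Szereszewski, Geometric origin of intrinsic rigidity for extremal horizons, arXiv:2608.30759.
\bibitem{MSY} J. Maldacena, D. Stanford and Z. Yang, Conformal symmetry and its breaking in two dimensional nearly anti-de-Sitter space, arXiv:1606.01857.
\bibitem{PW} G. Paternain and E. Woolgar, Conformal boundary rigidity from null geodesic travel times, arXiv:2606.28689.
\bibitem{T1} P. Tod, Asymptotically $AdS_2\times S^2$ metrics satisfying the Null Energy Condition, arXiv:1809.01374.
\bibitem{T2} P. Tod, An example of an asymptotically $AdS_2\times S^2$ metric satisfying NEC but which is not exactly $AdS_2\times S^2$, arXiv:1808.00317.
\end{thebibliography}

\end{document}
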